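\documentclass[10pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{propdef}[theorem]{Proposition-Definition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Fr}{\mathrm{Frob}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Dol}{\mathrm{Dol}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

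\begin{document}
\setcounter{secnumdepth}{3}
\setcounter{tocdepth}{1}

\title{The distribution of slopes of rank 2 $\ell$-adic local systems over a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Drinfeld counted the irreducible rank $2$ $\ell$-adic local systems fixed by Frobenius on a projective curve of genus $g\geq 2$ over $\F_{p^f}$. We refine his count according to the $p$-adic slopes of the Frobenius eigenvalues. Fix $p>2^{3g-4}$ and let $f$ tend to infinity. For almost every curve and almost every local system on it, the difference of the two generic slopes is close to
\[1-(2/\pi^2)^{g-1}\zeta(2g-2),\]
and the fluctuations are Gaussian. Up to an error with a power saving, the numbers of local systems of each slope are given by the trace of the $f$-th power of a $g\times g$ matrix. This matrix is indexed by the types of components of the nilpotent cone in the moduli space of Higgs bundles.
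\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a curve $X$ of genus $g\geq2$ over $\F_q$, where $q=p^f$. Curves are always smooth, projective and geometrically connected. Write $E_2(X)$ for the set of isomorphism classes of irreducible rank $2$ $\Qb_\ell$-local systems on $X\otimes\overline{\F}_q$ that are fixed by the Frobenius endomorphism. Drinfeld \cite{Dr} found a formula for its cardinality which has the shape of a Lefschetz fixed point formula. It implies (see also \cite[Th\'eor\`eme 1.1]{Yu1}) that
\begin{equation}\label{drinfeld}
|E_2(X)|=q^{4g-3}\bigl(1+O_g(q^{-1/2})\bigr).
\end{equation}
Deligne \cite{De} conjectured similar formulas in any rank and with ramification. Yu proved them in the unramified case \cite{Yu1}, and in rank $2$ with arbitrary tame ramification \cite{Yu2}. His answers are expressed by numbers of Higgs bundles. They come from the trace formula, so they do not attach a Higgs bundle to an individual local system. This limitation is pointed out at the end of \cite{Yu2}.

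Deligne proposed to explain the formulas by passing to crystalline companions and letting Frobenius act on a $p$-adic moduli space of connections. Abe and Yu \cite{AY} have recently constructed this action and proved a Lefschetz formula for it. They leave open its relation with Higgs bundles. For $\mathbb{P}^1$ minus four points and one particular ramification type, Yang and Zuo \cite{YZ} relate the two sides by the Higgs--de Rham flow of \cite{LSZ2}.

The most basic invariant of a crystalline companion is its Newton polygon. V.~Lafforgue \cite{VL} and Drinfeld--Kedlaya \cite{DK} bounded it. In rank $2$ their bound says that the two slopes differ by at most $1$. As far as we know, nothing has been proved on the distribution of this difference over $E_2(X)$. The question is a function field analogue of the one raised by Gouv\^ea \cite{Go} for modular forms.

In this article we determine this distribution for almost all curves over large finite fields of a fixed, large enough characteristic. The two extreme values $0$ and $1$ turn out to be rare. The difference of slopes concentrates at a rational number that depends only on $g$. It is the proportion of the volume of a Hitchin fibre that does not degenerate to the moduli space of vector bundles. To prove this we construct almost all the elements of $E_2(X)$ from periodic sequences of graded Higgs bundles, without automorphic input other than Abe's correspondence and purity. Drinfeld's count is used only to see that few are left over.

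\subsection{Main results}
\subsubsection{}
Choose an isomorphism $\Qb_\ell\cong\Qb_p$, and let $\val$ be the resulting valuation of $\Qb_\ell$, with $\val(p)=1$. An element $\LL$ of $E_2(X)$ extends to a Weil sheaf on $X$, uniquely up to a constant twist. Let $\alpha_x,\beta_x$ be its Frobenius eigenvalues at a closed point $x$. Put
\[s_x(\LL)=\frac{|\val(\alpha_x/\beta_x)|}{f\deg x},\qquad s(\LL)=\sup_x s_x(\LL).\]
The number $s(\LL)$ is the difference of the two generic slopes, and $0\leq s(\LL)\leq1$ by \cite{VL,DK}. Put
\[\rho_g=\Bigl(\frac{2}{\pi^2}\Bigr)^{g-1}\zeta(2g-2),\qquad\text{so that}\quad \rho_2=\frac13,\quad\rho_3=\frac2{45},\quad\rho_4=\frac8{945}.\]
In the following statements $g$ and $p$ are fixed, and the implied constants depend only on them.

\begin{theorem}\label{main}
Suppose that $g\geq2$ and $p>2^{3g-4}$. There are constants $\sigma,\delta>0$, and for each $q=p^f$ a set $\mathcal{G}_q$ containing all but a proportion $O(q^{-1/2})$ of the isomorphism classes of curves of genus $g$ over $\F_q$, such that the following holds uniformly for $X\in\mathcal{G}_q$ as $f\to\infty$.
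\begin{enumerate}
\item[i.] For every $\varepsilon>0$, the proportion of $\LL\in E_2(X)$ with $|s(\LL)-(1-\rho_g)|<\varepsilon$ tends to $1$.
\item[ii.] For $\LL$ uniformly distributed in $E_2(X)$, the law of $\sqrt f\,\bigl(s(\LL)-(1-\rho_g)\bigr)$ tends to the centered Gaussian law of variance $\sigma^2$.
\item[iii.] For all but a proportion $O(q^{-\delta})$ of $\LL\in E_2(X)$, the number $fs(\LL)$ is an integer, and $s_x(\LL)=s(\LL)$ outside a set of at most $q^{1/2}$ closed points.
\end{enumerate}
\end{theorem}

The Langlands correspondence identifies $E_2(X)$ with the set of inertial classes of everywhere unramified, absolutely cuspidal automorphic representations $\Pi$ of $GL_2$ over $\F_q(X)$. Normalize $\Pi$ to have a central character of finite order. For $x\in X(\F_q)$, let $t_x(\Pi)=q^{1/2}(\alpha_x+\beta_x)$ be the eigenvalue of the standard Hecke operator at $x$.

\begin{coro}\label{hecke}
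Let $\varepsilon>0$, $X\in\mathcal{G}_q$ and $f\to\infty$. For all but a proportion $o(1)$ of the points $x\in X(\F_q)$, all but a proportion $o(1)$ of the classes $\Pi$ satisfy
\[\Bigl|\frac{\val\, t_x(\Pi)}{\val\, q}-\frac{\rho_g}{2}\Bigr|<\varepsilon.\]
\end{coro}

\subsubsection{}
These results come from a counting formula. A stable graded Higgs bundle with trivial determinant has a type $i\in\{0,\dots,g-1\}$. It is either a stable vector bundle (type $0$), or a nonzero map $\theta:L\to L^{-1}\otimes\Omega^1$ with $L$ a line bundle of degree $i\geq 1$. A connection with nilpotent $p$-curvature gives two graded Higgs bundles. One comes from the Harder--Narasimhan filtration of the underlying bundle. The other comes from the kernel of the $p$-curvature, by Cartier descent. Fix a general value of type $i$ for the first, and let $a_{ij}$ be the number of connections, counted with multiplicities, for which the second has type $j$. The precise definition is in Section \ref{matrix}. Let $A=(a_{ij})$ be the matrix obtained in this way from the generic curve in characteristic $p$.

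\begin{theorem}\label{count}
Under the hypotheses of Theorem \ref{main}, let $Z=\mathrm{diag}(1,z,\dots,z)$, where $z$ is a variable. For $X\in\mathcal{G}_q$ we have
\[\sum_{\LL\in E_2(X)}z^{fs(\LL)}=|\Pic^0_X(\F_q)|\;\Tr\bigl((AZ)^f\bigr)+R(z),\]
where the sum of the absolute values of the coefficients of $R$ is $O(q^{4g-3-\delta})$. The matrix $A$ is primitive, and its largest eigenvalue is $p^{3g-3}$.
\end{theorem}

\begin{remark}\normalfont
\begin{enumerate}
\item The sets $\mathcal{G}_q$ and all the constants are independent of $\ell$ and of the isomorphism $\Qb_\ell\cong\Qb_p$. For $g=2$, the matrix $A$ and the variance are made explicit in Section \ref{genus2}.
\item The curve varies with $q$. We do not prove Theorem \ref{main} for the extensions of scalars of one fixed curve. For these we only have the lower bounds given by Theorem \ref{lift}.
\item The bound on $p$ is used only in Lemma \ref{movable}. The restriction to rank $2$ is more serious: the proof uses that the moduli space of curves and the nilpotent cone have the same dimension.
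\end{enumerate}
\end{remark}

\subsection{The method}
Passing from the first graded Higgs bundle of a nilpotent connection to the second is a step of the Higgs--de Rham flow run backwards. In Section \ref{higgs} we find the dominant left and right eigenvectors of $A$. They consist of the degrees and of the multiplicities of the components of the nilpotent cone. This is the source of $\rho_g$. We use here the leaves of Simpson \cite{Si} and the very stable Higgs bundles of Hausel and Hitchin \cite{HH}.

There are only finitely many graded Higgs bundles of type $g-1$. Hence counting the periodic sequences that pass through this type is not a fixed point problem: it amounts to counting paths in a tree. The main difficulty is that the vertices of the tree are special points, and the numbers $a_{ij}$ might not apply to them. In Section \ref{general} we show that on the generic curve all the vertices are very stable. The reason is that a first order deformation of a curve does not move its Frobenius twist. Mochizuki \cite{Mo1,Mo2} studied the first step of the tree, and the closely related VF-patterns. The branches that stay in type $0$ are the dormant opers of higher level counted in \cite{KW}. Over $\mathbb{C}$, isomonodromic deformations were related to very stability in \cite{BHH}.

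In Section \ref{lifting} we lift the periodic sequences to $F$-isocrystals and compute their slopes. Section \ref{proof} compares their number with \eqref{drinfeld}. The idea of concluding by such a comparison also appears in \cite{YZ}.

\section{Notation}

$\bullet\ \omega, T_X, X', X_t, F.$ We write $\omega$ and $T_X$ for the canonical and tangent bundles of a curve. Let $X_t=X^{(p^t)}$ be the $t$-th Frobenius twist of $X$, let $X'=X_1$, and let $F:X_t\to X_{t+1}$ be the relative Frobenius. The characteristic $p$ is always odd.

$\bullet\ d, n_i, m_i.$ We put $d=3g-3$, $n_0=d$, and $n_i=2g-2-2i$ for $1\leq i\leq g-1$. We put $m_i=2^{n_i}$.

$\bullet\ \ad.$ Unless otherwise stated, vector bundles have rank $2$ and trivialized determinant, and Higgs fields and connections have trace zero. The bundle of trace zero endomorphisms is denoted by $\ad$. A stable object has automorphism group $\{\pm1\}$. Thus universal families exist \'etale locally on the stable loci of the moduli spaces.

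$\bullet\ \Gamma.$ Let $\Gamma$ be the group of geometric $2$-torsion points of $\Pic^0_X$. A line bundle of order prime to $p$ has a unique connection of the same order, and both lift uniquely to any lift of the curve. The group $\Gamma$ acts by tensor product on all our moduli spaces.

\section{Higgs bundles and nilpotent connections}\label{higgs}
In this section $X$ is any curve of genus $g\geq2$ over an algebraically closed field of odd characteristic $p$.

\subsection{The Hodge moduli space}
Let $\lambda:M\to\mathbb{A}^1$ be the coarse moduli space of semistable $\lambda$-connections on $X$. Its fibres over $0$ and $1$ are denoted by $M_{\Dol}$ and $M_{\dR}$. The group $\mathbb{G}_m$ acts by scaling $(\lambda,\nabla)$. The stable locus is smooth over $\mathbb{A}^1$ of relative dimension $2d$. The determinant of the $p$-curvature gives a morphism
\[h:M\longrightarrow H^0(X',\omega^2),\]
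homogeneous of degree $2p$. On $M_{\Dol}$ it is the Hitchin map followed by Frobenius \cite{LP}. The morphism $(h,\lambda)$ is proper \cite{dCZ,La}.

Let $\Theta$ be the $\mathbb{Q}$-line bundle on $M$ defined by $\det R\Gamma(X,E\otimes\omega^{1/2})^{-1}$. A multiple of it is the polarization coming from the GIT construction, so $\Theta$ is ample. Degrees of projective subvarieties of $M$ are taken with respect to $\Theta$.

\subsection{Graded Higgs bundles and their leaves}
Let $C_0$ be the moduli space of stable bundles. For $1\leq i\leq g-1$, let $C_i$ be the moduli space of pairs $(L,\theta)$, where $\deg L=i$ and $\theta:L\to L^{-1}\omega$ is nonzero. We regard such a pair as the stable Higgs bundle $(L\oplus L^{-1},\theta)$, and we denote by $D$ the divisor of $\theta$. The map $(L,\theta)\mapsto D$ makes $C_i$ a $\Gamma$-torsor over $\mathrm{Sym}^{n_i}X$. For every $i\geq 0$, the space $C_i$ is smooth of dimension $n_i$.

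A point $c\in C_i$ is \emph{very stable} if $i\geq1$ and $D$ is reduced, or if $i=0$ and $c$ carries no nonzero nilpotent Higgs field. Every point of type $g-1$ is very stable.

Let $W_c\subset M$ be the set of points $y$ with $\lim_{t\to0}ty=c$. By the theorem of Bia{\l}ynicki-Birula it is an affine space, on which $\mathbb{G}_m$ acts with the positive weights of $T_cM$. For $i\geq1$, the weight spaces of $T_cM_{\Dol}$ are
\[H^1(L^{-2}),\quad H^0(\mathcal{O}_D(D)),\quad H^0(\omega|_D),\quad H^0(L^2\omega),\]
of weights $-1,0,1,2$. For $c=E\in C_0$ they are $H^1(\ad E)$ and $H^0(\ad E\otimes\omega)$, of weights $0$ and $1$. So in all cases $W_c$ has, besides $\lambda$, exactly $n_i$ coordinates of weight $1$ and $d-n_i$ coordinates of weight $2$.

The \emph{leaf} of $c$ is $\Lambda_c=W_c\cap M_{\dR}\cong\mathbb{A}^d$. We recall its modular description \cite{Si}. Let $S_0\subset M_{\dR}$ be the open set where the underlying bundle is stable, and let $\gr:S_0\to C_0$ forget the connection. For $i\geq1$, let $S_i$ be the locus of connections $P$ whose underlying bundle has a line subbundle $L$ of degree $i$. This subbundle is unique and is not horizontal. With its second fundamental form it gives a point $\gr(P)=(L,\theta)$ of $C_i$. The leaves are the fibres of $\gr$.

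For $i\geq 1$, the deformation complex of $(P,L)$ has a filtration with graded pieces $[\mathcal{O}\to L^{-2}\omega]$, $[L^2\to\omega]$ and $[0\to L^2\omega]$. None of them has hypercohomology in degree $2$. Hence $S_i$ is smooth, $\gr$ is smooth, and the normal space of $S_i$ at $P$ is the quotient $H^1(L^{-2})$ of $H^1_{\dR}(\ad P)$. The codimension of $S_i$ is $d-n_i$ for every $i\geq 0$.

The next lemma extends a theorem of Mochizuki \cite{Mo1}, who treats the leaves of type $g-1$. For $i=0$, see also \cite{PhP}. Its counterpart for Higgs bundles is in \cite{HH}.

\begin{lemm}\label{finite}
Let $c\in C_i$ be very stable. Then $(h,\lambda):W_c\to H^0(X',\omega^2)\times\mathbb{A}^1$ is finite and flat of degree $p^dm_i$. In particular $W_c$ is closed in $M$. The Hitchin map on $W_c\cap M_{\Dol}$ is finite of degree $m_i$.
\end{lemm}
\begin{proof}
These are homogeneous maps between positively graded affine spaces of equal dimensions. If only $c$ maps to $0$, they are finite and flat, and their degrees are the ratios $(2p)^d/2^{d-n_i}$ and $2^d/2^{d-n_i}$ of the products of the weights.

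Let $(E,\varphi)\in W_c$ be a nilpotent Higgs bundle. If $i=0$, then $E=c$ and $\varphi=0$. If $i\geq1$, then $L\subset E$ and $\varphi$ induces $\theta$. With $L_1=\ker\varphi$, the map $\theta$ factors as
\[L\to L_1^{-1}\to L_1\omega\to L^{-1}\omega.\]
The first and last arrows are given by the same section of $(LL_1)^{-1}$. As $D$ is reduced, this section has no zero. Hence $E=L\oplus L_1$ and $(E,\varphi)=c$.
\end{proof}

\subsection{The two nilpotent cones}\label{cones}
Let $N\subset M_{\Dol}$ be the zero fibre of the Hitchin map, and let $\NN\subset M_{\dR}$ be the zero fibre of $h$. The points of $\NN$ are called nilpotent connections.

Put $N_0=C_0$. For $j\geq1$, let $N_j$ be the locus of nonzero nilpotent Higgs fields whose kernel $L^{-1}$ has degree $-j$. This is the repelling set of $C_j$. It is a torsor over $C_j$ under the vector bundle with fibres $H^1(L^{-2})$. Every $N_j$ is smooth of dimension $d$. The $N_j$ cover the stable locus of $N$, and their closures $\overline N_j$ cover $N$. A stable bundle that is not very stable underlies a one-dimensional orbit in some $N_j$ with $j\geq1$. So the very stable points are dense in $C_0$, as they are in the other $C_i$.

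Let $P$ be a stable nilpotent connection. If its $p$-curvature vanishes, then $P=F^*E$ for a stable bundle $E$ on $X'$, and we put $\gr'(P)=E$. Otherwise, by Cartier descent, the kernel of the $p$-curvature is $F^*L^{-1}$ for a line bundle $L$ on $X'$ of positive degree. The $p$-curvature then descends to a map $\theta:L\to L^{-1}\omega$, and we put $\gr'(P)=(L,\theta)$. Let $\NN_j$ be the locus where $\gr'(P)$ has type $j$.

We recall the inverse Cartier transform. Choose lifts of $X$ and $X'$ modulo $p^2$ and local lifts $F_\alpha$ of $F$. Put $\zeta_\alpha=dF_\alpha/p$ and $\xi_{\alpha\beta}=(F_\alpha^*-F_\beta^*)/p$. For a Higgs bundle $(E,\varphi)$ on $X'$ with $\varphi^2=0$, the connection $C^{-1}(E,\varphi)$ is obtained from the local connections and gluing maps
\begin{equation}\label{cartier}
\bigl(F^*E,\ \nabla^{\mathrm{can}}+\zeta_\alpha(F^*\varphi)\bigr),\qquad 1+\xi_{\alpha\beta}(F^*\varphi).
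\end{equation}
By \cite[Theorem 2.8]{OV} and \cite{LSZ1}, the functor $C^{-1}$ is an exact equivalence, in any rank and in families, from Higgs sheaves with $\varphi^2=0$ to connections whose $p$-curvature has square zero. The $p$-curvature is $F^*\varphi$ up to sign. The functor multiplies degrees by $p$, so it preserves stability and semistability. It therefore identifies the stable loci of the schemes $N(X')$ and $\NN(X)$, and it identifies $N_j(X')\to C_j(X')$ with $\gr':\NN_j\to C_j(X')$. In particular, $\NN_j$ is smooth of dimension $d$ and $\gr'$ is smooth.

Put $\nu_j=\deg\overline N_j>0$. This number is the same for $X$ and $X'$.

\begin{lemm}\label{cone}
\begin{enumerate}
\item If $P\in\NN_j$ and $\gr'(P)$ is very stable, then $\NN=\NN_j$ as sets in a neighborhood of $P$.
\item The schemes $N$ and $\NN$ have multiplicity $m_j$ along $N_j$ and $\NN_j$ respectively.
\item We have $\deg\overline{\NN}_j=p^d\nu_j$.
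\end{enumerate}
\end{lemm}
\begin{proof}
By $C^{-1}$, it suffices to prove (1) and (2) for $N$.

(1) Let $(E,\varphi)$ be a nilpotent Higgs bundle over a discrete valuation ring, whose special fibre lies in $N_j$ over a very stable point. If $j=0$, then $\varphi=0$, for otherwise a multiple of $\varphi$ would specialize to a nonzero nilpotent field. If $j\geq1$, the kernel of $\varphi$ is a saturated invertible subsheaf $L_1\subset E$. A zero of $L_1\to E$ on the special fibre would be a multiple zero of $\theta$. So $L_1$ is a subbundle, and the generic fibre lies in $N_j$.

(2) Near a very stable $c\in C_j$, the scheme $N$ is a complete intersection supported on $N_j$. The variety $W_c\cap M_{\Dol}$ is transversal to $N_j$ at $c$. It meets $N$ in a scheme of length $m_j$ by Lemma \ref{finite}.

(3) The functor $C^{-1}$ induces a birational morphism from the normalization of $\overline N_j(X')$ to $\overline{\NN}_j$. It suffices to see that it pulls $\Theta$ back to $\Theta^p$ numerically. Up to a finite cover, a complete curve in $N(X')$ comes from a family $(E,\varphi)$ on $X'\times T$, with $T$ a smooth complete curve. By Riemann--Roch, the degree of $\Theta$ on $T$ is $c_2(E)$. The bundles $C^{-1}(E,t\varphi)$, for $t\in\mathbb{A}^1$, deform $C^{-1}(E,\varphi)$ to $F^*E$, and $c_2(F^*E)=p\,c_2(E)$.
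\end{proof}

\subsection{The transition matrix}\label{matrix}
A \emph{successor} of $c\in C_i(X)$ is a point $\gr'(P)$, where $P\in\Lambda_c$ is nilpotent. It is a graded Higgs bundle on $X'$.

\begin{propdef}\label{A}
For a very stable $c\in C_i$, the intersection number $a_{ij}=\Lambda_c\cdot\overline{\NN}_j$ does not depend on $c$. The matrix $A(X)=(a_{ij})$ satisfies
\begin{equation}\label{eigen}
\sum_ja_{ij}m_j=p^dm_i,\qquad\sum_i\nu_ia_{ij}=p^d\nu_j.
\end{equation}
If all the successors of $c$ are very stable, then $a_{ij}$ is the length of the scheme $\Lambda_c\cap\NN_j$.
\end{propdef}
\begin{proof}
The intersection is finite and takes place in the smooth locus of $M_{\dR}$. The scheme $\Lambda_c\cap\NN$ has length $p^dm_i$ by Lemma \ref{finite}, and $\NN$ is a complete intersection along it. With Lemma \ref{cone}(2), this gives the first relation. The last assertion follows from Lemma \ref{cone}(1).

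Let $Y$ be the closure of $\mathbb{G}_m\cdot\overline{\NN}_j$ in $M$. It lies in $h^{-1}(0)$, so it is proper and flat over $\mathbb{A}^1$. The cycle of its fibre at $0$ is $\Gamma$-invariant, of dimension $d$, and supported on $N$. We can thus write it as $\sum_ib_i[\overline N_i]$. The closed subvariety $W_c$ meets $Y$ in a set that is finite over $\mathbb{A}^1$. By conservation of number \cite[\S10.2]{Fu}, the intersection numbers in the fibres at $1$ and at $0$ agree. The first is $\Lambda_c\cdot\overline{\NN}_j$. The second is $b_i$, because $W_c$ meets $N$ only at $c$, and transversally to $N_i$. So $a_{ij}=b_i$ is independent of $c$. The two fibres of $Y$ have the same degree, and Lemma \ref{cone}(3) gives the second relation.
\end{proof}

\begin{lemm}\label{positive}
We have $a_{i0}>0$ for all $i\geq1$.
\end{lemm}
\begin{proof}
For $i=g-1$ this is the existence of a dormant oper \cite{Mo2,LgP}: there are a bundle $E_0$ on $X'$ and a theta characteristic $\kappa\subset F^*E_0$ whose second fundamental form has no zero.

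For general $i$, let $\mathcal{Q}$ be the scheme of pairs $(L,E)$, where $\deg L=i$ and $E\subset F_*L^{-1}$ is a rank $2$ subsheaf with trivial determinant. By adjunction and duality, the inclusion amounts to a map $u:L\to F^*E$ whose Wronskian $\theta=u\wedge\nabla u$ is nonzero. This gives a morphism $\mathcal{Q}\to C_i$. The bundle $F_*L^{-1}$ has rank $p$ and degree $(p-1)(g-1)-i$, so $\chi(E^\vee\otimes(F_*L^{-1}/E))=n_i$. Varying $L$ adds $g$ dimensions to the Quot scheme, and fixing $\det E$ removes at most $g$. Hence $\mathcal{Q}$ has dimension at least $n_i$ at each point.

Let $D_1$ be a reduced divisor of degree $g-1-i$. We claim that the point $y_0$ given by $\kappa(-D_1)\to F^*E_0$ is isolated in its fibre over $C_i$. Near $x\in D_1$, write $u$ as a vector of functions in a horizontal frame. At $y_0$ the derivatives $u'(x)$ and $u''(x)$ are linearly independent, since $p\neq2$. This remains true near $y_0$. On the fibre, $\theta$ vanishes to order $2$ at $x$, that is,
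\[u(x)\wedge u'(x)=u(x)\wedge u''(x)=0.\]
Hence $u(x)=0$. So $u$ extends to a map $\kappa\to F^*E$ whose Wronskian has no zero. By Lemma \ref{finite} there are finitely many such $E$, and for each of them $u$ is unique up to a scalar. The claim follows.

The image of $\mathcal{Q}$ in $C_i$ therefore has dimension $n_i$, and contains a point $c$ with $D$ reduced. Above $c$ the map $u$ has no zero, so $F^*E\in\Lambda_c\cap\NN_0$.
\end{proof}

\begin{prop}\label{markov}
The matrix $Q$ with entries $Q_{ij}=a_{ij}m_j/(p^dm_i)$ is stochastic and primitive. Its stationary measure $\mu$ satisfies $\mu_0=\rho_g$.
\end{prop}
\begin{proof}
By \eqref{eigen}, $Q$ is stochastic and $\mu_j=m_j\nu_j/\sum_im_i\nu_i$ is a stationary measure.

The denominator is the degree of the cycle of $N$. It equals the degree of a general fibre of the Hitchin map, which is proper and equidimensional. That fibre is the Prym variety of a ramified double cover of $X$, and $\Theta$ has Euler characteristic $2^g$ on it \cite{BNR}. So $\sum_im_i\nu_i=2^g\,d!$.

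The variety $\overline N_0$ is the moduli space of semistable bundles. Its degree can be computed on a lift of $X$ to characteristic zero. There the Verlinde formula \cite{Th} reads
\[h^0(\Theta^k)=\Bigl(\frac{k+2}{2}\Bigr)^{g-1}\sum_{n=1}^{k+1}\Bigl(\sin\frac{n\pi}{k+2}\Bigr)^{2-2g}.\]
Letting $k\to\infty$ gives Witten's volume \cite{Wi}, namely $\nu_0=d!\,2^{2-g}\pi^{2-2g}\zeta(2g-2)$. Since $m_0=2^{3g-3}$, we get $\mu_0=\rho_g$.

All the $\mu_j$ are positive, so every state is recurrent. Every state leads to $0$ by Lemma \ref{positive}, so $Q$ is irreducible. The same lemma gives a closed path of length at most $2$ through $0$. If the period were $2$, the state $0$ would be alone in its cyclic class, since all the other states lead to it in one step. This would give $\mu_0=1/2$, whereas $\rho_g\leq1/3$.
\end{proof}

\section{Chains over a general curve}\label{general}
From now on $p>2^{3g-4}$. In particular $p>4g-4$.

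\subsection{The generic curve}
A \emph{chain of length $r$} on a curve $X$ over an algebraically closed field is a sequence $c_0,\dots,c_r$, where $c_t$ is a graded Higgs bundle on $X_t$, $c_0$ has type $g-1$, and $c_{t+1}$ is a successor of $c_t$.

\begin{theorem}\label{generic}
On a geometric generic curve of genus $g$ in characteristic $p$, every term of every chain is very stable.
\end{theorem}

We work in an algebraically closed field $\Omega$. Let $y$ be an $\Omega$-point of a Deligne--Mumford stack of finite type over $\F_p$. Lift it to an \'etale chart, and let $K(y)\subset\Omega$ be the separable closure of its residue field. The object $y$ is defined over $K=K(y)$. A derivation $\partial$ of $K$ gives a first order deformation of $y$, by base change along $a\mapsto a+\epsilon\,\partial a$. This embeds $\Der\,K$ in the tangent space at $y$. The dimension of $\Der\,K$ is the transcendence degree of $K$.

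Suppose that $X$ is generic, so that $K(X)$ has transcendence degree $d$. The tangent space at $(X,c)$ to the stack of pairs is an extension of $H^1(T_X)$ by $T_cC_i$. We say that $c$ is \emph{movable} if $K(X,c)$ is algebraic over $K(X)$ and $\Der\,K(X,c)$ contains $T_cC_i$. The derivations that lie in $T_cC_i$ are those that kill $K(X)$. We call them vertical.

\begin{lemm}\label{movable}
Let $c\in C_i$ be movable, and let $R$ be the image of $\Der\,K(X,c)$ in $H^1(T_X)$. Then $c$ is very stable. If $i=0$, then $R=0$. If $i\geq1$, the map $H^1(T_X)\to H^1(L^{-2})$ induced by $\theta$ is injective on $R$.
\end{lemm}
\begin{proof}
Put $K=K(X,c)$. We have $\dim\Der\,K=d$, hence $\dim R=d-n_i$.

Let $i=0$ and $c=E$. Then $R=0$. Suppose that $E$ is not very stable. The nilpotent Higgs fields form a nonempty subscheme of $\mathbb{P}H^0(\ad E\otimes\omega)\cong\mathbb{P}^{d-1}_K$ cut out by quadrics. By B\'ezout's theorem, any of its irreducible components, with its reduced structure over $K$, has degree at most $2^{d-1}<p$. The geometric multiplicity of this component is a power of $p$ dividing the degree, so it is $1$. As $K$ is separably closed, there is a nonzero nilpotent field $\varphi$ defined over $K$.

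We can now argue as Laumon does in \cite{Lau}. For a vertical derivation $\partial$, the line bundle $\ker\varphi$ deforms together with $E$. So the class $\partial E\in H^1(\ad E)$ comes from the sheaf of endomorphisms preserving $\ker\varphi$. It is therefore orthogonal to $\varphi$ under Serre duality. These classes span $H^1(\ad E)$, so $\varphi=0$, a contradiction.

Let $i\geq1$ and $n=n_i$. Since $\deg D=n<p$, the points of $D$ are rational over $K$. Their motions under the vertical derivations span the $n$-dimensional space $T_D\mathrm{Sym}^nX$. So there are $n$ distinct points $x_1,\dots,x_n$, and $c$ is very stable. Moreover, there are vertical derivations $\partial_1,\dots,\partial_n$ such that $\partial_a$ moves $x_a$ and fixes the other points.

Let $b_1,\dots,b_d\in K(X)$ be \'etale coordinates on the moduli stack of curves. Then $R$ is the space of vectors $(\partial b_1,\dots,\partial b_d)$ with $\partial\in\Der\,K$. We have $\partial_a(\partial b_e)=[\partial_a,\partial]b_e$. Hence $R$ is stable under the action of $\partial_a$ on coefficients. The same holds for its annihilator $R^\perp\subset H^0(\omega^2)$, which has dimension $n$.

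Let $V_a\subset R^\perp$ be the subspace of differentials vanishing at $x_1,\dots,x_a$. For $a\leq n$, the space $V_{a-1}$ is nonzero and stable under $\partial_a$. It thus contains a nonzero element $w$ defined over the field of constants of $\partial_a$. The divisor of $w$ has degree $4g-4<p$. So its points are separable over that field, and $\partial_a$ fixes them. Therefore $w(x_a)\neq0$ and $\dim V_a=\dim V_{a-1}-1$. We obtain $V_n=0$. By dimensions,
\[H^0(\omega^2)=R^\perp\oplus H^0(\omega^2(-D)).\]
Since $L^2\omega\cong\omega^2(-D)$, this is the Serre dual of the last assertion.
\end{proof}

\begin{lemm}\label{successor}
Every successor of a movable point is movable.
\end{lemm}
\begin{proof}
Let $c\in C_i$ be movable, let $P\in\Lambda_c\cap\NN_j$, and put $c'=\gr'(P)$. The field $K=K(X,P)$ contains $K(X,c)$ and $K(X',c')$. By Lemmas \ref{movable} and \ref{finite}, it is algebraic over $K(X,c)$. Hence $\dim\Der\,K=d$, and $K(X',c')$ is algebraic over $K(X')$.

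A derivation $\partial$ of $K$ gives a deformation $(X_\partial,P_\partial)$ over $K[\epsilon]$. Let $\tau(\partial)\in H^1(T_X)$ be the class of $X_\partial$. Connections on $X_\partial$ are canonically equivalent to connections on $X[\epsilon]$: one trivializes $X_\partial$ locally and uses the connection to correct the gluing maps. In this way $P_\partial$ gives a class $e(\partial)\in H^1_{\dR}(\ad P)$. It vanishes exactly when $P_\partial$ is the isomonodromic deformation of $P$.

We claim that the linear map $e$ is injective. By restriction of $\partial$ to $K(X,c)$, we see that $\tau(\partial)\in R\otimes K$. Suppose that $e(\partial)=0$. If $i\geq1$, the subbundle $L\subset P$ is defined over $K$, so it extends to $P_\partial$. The obstruction to extending it to the isomonodromic deformation is $\theta(\tau(\partial))\in H^1(L^{-2})$. Lemma \ref{movable} now gives $\tau(\partial)=0$, and this also holds if $i=0$. So the deformation of $(X,P)$ is trivial, and $\partial=0$.

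Since $\partial$ kills $p$-th powers, the Frobenius twist of $X_\partial$ is canonically $X'[\epsilon]$. In every local trivialization of $X_\partial$, the relative Frobenius is $F\times\mathrm{id}$. The above equivalence therefore commutes with pullback from $X'[\epsilon]$ and preserves $p$-curvatures. It follows that $e(\partial)$ lies in $T_P\NN_j$, and that the deformation of $(X',c')$ along $\partial$ is the vertical vector $d\gr'(e(\partial))$.

Both $\Der\,K$ and $T_P\NN_j$ have dimension $d$, so $e$ maps the first onto the second. The map $d\gr':T_P\NN_j\to T_{c'}C_j$ is surjective. Hence $\Der\,K(X',c')\otimes K$ contains $T_{c'}C_j\otimes K$, and $c'$ is movable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
A point of type $g-1$ is movable, because $n_{g-1}=0$. The Frobenius twist of a generic curve is generic. We conclude by induction from Lemmas \ref{successor} and \ref{movable}.
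\end{proof}

\subsection{Curves over finite fields}
We say that a curve is \emph{$r$-general} if, over an algebraic closure, all its chains of length at most $r$ consist of very stable points. This property and the matrix $A(X)$ are invariant under Frobenius twist.

Recall that $A$ denotes the matrix of the generic curve. As $A$ is irreducible, every type occurs in some chain on that curve. By Theorem \ref{generic}, each entry of $A$ is then the length of a scheme $\Lambda_c\cap\NN_j$, where $c$ and its successors are very stable. This situation spreads out. Hence $A(X)=A$ on a dense open subset of the moduli space of curves.

\begin{prop}\label{bad}
There is a constant $B=B(g,p)$ such that, for all $r\geq1$ and all $q=p^f$, at most $B^rq^{d-1}$ isomorphism classes of curves of genus $g$ over $\F_q$ fail to be $r$-general.
\end{prop}
\begin{proof}
Let $\mathcal{M}_g$ be the coarse moduli space of curves over $\F_p$, and let $\mathcal{C}$ be that of the pairs $(X,c)$ of all types. The points of type $g-1$ and the points that are not very stable form constructible subsets of $\mathcal{C}$. The successor relation is a constructible subset of $\mathcal{C}\times\mathcal{C}$. Cut these three sets, as well as $\mathcal{C}$ and $\mathcal{M}_g$, into finitely many affine pieces. Embed the pieces in affine spaces so that the natural maps between them are coordinate projections.

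Consider the chains of length at most $r$ whose last term is not very stable. They are parametrized by at most $B_1^r$ closed subsets of affine spaces, each defined by at most $B_1r$ equations of degree at most $B_1$. Here $B_1$ depends only on $g$ and $p$. By B\'ezout's inequality, the sum of the degrees of all their irreducible components is at most $B_2^r$, for another such constant $B_2$. The same bound holds for the closures of their projections to the pieces of $\mathcal{M}_g$.

By Theorem \ref{generic}, these closures have dimension at most $d-1$. They therefore contain at most $B_2^rq^{d-1}$ points over $\F_q$. Each such point corresponds to a bounded number of curves over $\F_q$.
\end{proof}

\section{From periodic chains to local systems}\label{lifting}

\subsection{Statement}
Let $X$ be a curve over $\F_q$, so that $X_{t+f}=X_t$ for $t\in\Z$. A \emph{word} is a sequence $J=(i_t)_{t\in\Z/f\Z}$ of types. It is \emph{$r$-admissible} if any $r$ consecutive letters include the letter $g-1$. With $(a_{ij})=A(X)$, put
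\[a(J)=\prod_{t\in\Z/f\Z}a_{i_ti_{t+1}},\qquad w(J)=|\{t\in\Z/f\Z : i_t\neq0\}|.\]

\begin{theorem}\label{lift}
Suppose that $X$ is $r$-general. There are pairwise disjoint subsets $E_J\subset E_2(X)$, indexed by the $r$-admissible words, such that
\[|E_J|=|\Pic_X^0(\F_q)|\,a(J).\]
For $\LL\in E_J$ we have $s_x(\LL)\leq w(J)/f$ for every closed point $x$, with equality outside a set of at most $f(g-1)p^r$ points.
\end{theorem}

We use the following theorem of Abe \cite{Abe}. The irreducible convergent $F$-isocrystals on $X$ with coefficients in $\Qb_p$ are in bijection with the irreducible lisse $\Qb_\ell$-Weil sheaves. The bijection is characterized by the equality of Frobenius eigenvalues at all closed points. Here the Frobenius structure is $\Qb_p$-linear and is relative to the $q$-power Frobenius $\Fr$. Recall also that a crystal with a Frobenius structure up to isogeny defines a convergent $F$-isocrystal \cite[\S2.4]{Be}.

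\subsection{The divided Frobenius pullback}
Choose a lift of $X$ to $W(\F_q)$. Its conjugates $\mathfrak{X}_t$ lift the $X_t$, and $\mathfrak{X}_{t+f}=\mathfrak{X}_t$. We extend scalars to $W=W(k)$, where $k$ is a finite field over which the finitely many points and torsion line bundles considered below are rational. Let $\MM_t$ be the $p$-adic formal moduli space of connections on $\mathfrak{X}_t$ with stable reduction. It is smooth over $W$ of relative dimension $2d$.

Let $\MM_t^{(i)}$ be the dilatation of $\MM_t$ along the smooth subscheme $S_i$ of its special fibre \cite[\S3.2]{BLR}. If $S_i$ is given locally by the vanishing of coordinates $z_1,\dots,z_{d-n_i}$, one adjoins the functions $z_a/p$. Thus $\MM_t^{(i)}$ is smooth over $W$ of relative dimension $2d$, and its special fibre is a torsor over $S_i$ under the normal bundle. Its points in a flat $p$-adic $W$-algebra are the points of $\MM_t$ whose reduction modulo $p$ factors through $S_i$.

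Let $H$ be such a point of $\MM_{t+1}^{(i)}$. If $i=0$, put $H'=H$. If $i\geq1$, let $H'\subset H$ be the inverse image of the line subbundle $L\subset H/pH$. We trivialize $\det H'=p\det H$ by dividing by $p$. In both cases $pH\subset H'$, so $H'$ is stable under $p\nabla$.

The connection $F^*H$ on $\mathfrak{X}_t$ is obtained by gluing the pullbacks $F_\alpha^*H$ by local lifts of $F$. In a local coordinate, the gluing map is the Taylor series
\[\sum_{n\geq0}\frac{\xi_{\alpha\beta}^n}{n!}\,(p\nabla)^n,\]
which converges as $p>2$. For $n\geq2$, the operator $(p\nabla)^n/n!$ sends $H'$ into $pH'$. Since $dF_\alpha$ is divisible by $p$, the $F_\alpha^*H'$ glue to a horizontal lattice $F^*H'\subset F^*H$. This is the construction of Faltings \cite{Fa}. By \eqref{cartier}, the reduction of this lattice modulo $p$ is $C^{-1}(H'/pH',p\nabla)$.

\begin{lemm}\label{V}
The rule $V(H)=F^*H'$ defines a morphism $V:\MM_{t+1}^{(i)}\to\MM_t$. The reductions of $H$ and $V(H)$ give an isomorphism
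\[\MM_{t+1}^{(i)}\otimes k\ \xrightarrow{\ \sim\ }\ S_i(X_{t+1})\times_{C_i(X_{t+1})}\NN_i(X_t).\]
\end{lemm}
\begin{proof}
We show that $H\mapsto\bigl(H/pH,\,(H'/pH',p\nabla)\bigr)$ is an isomorphism from the special fibre onto $S_i\times_{C_i}N_i$. By Section \ref{cones}, the reduction of $V(H)$ is then stable, and both assertions follow by applying the construction to local universal families. The case $i=0$ is clear.

Let $i\geq1$. Choose local bases $(e_1,e_2)$ of $H$ such that $e_1$ spans $L$ modulo $p$. Then $(e_1,pe_2)$ is a basis of $H'$. The transition matrices of $H$ and $H'$ have the respective forms
\[\begin{pmatrix}a&b\\pc&a'\end{pmatrix},\qquad\begin{pmatrix}a&pb\\c&a'\end{pmatrix}.\]
So $H'/pH'$ is an extension of $L$ by $L^{-1}$, whose class is given by the entries $c$. The Higgs field $p\nabla$ on it is the one induced by $\theta$. Changing $H$ modulo $p^2$ by a class in $H^1_{\dR}(\ad)$ changes the extension class by its image in $H^1(L^{-2})$. Our map is therefore a morphism of torsors over $S_i$ under the normal bundle, hence an isomorphism.
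\end{proof}

\subsection{Periodic sequences}
Fix an $r$-admissible word $J$. For $\eta\in\Gamma$, define $2$-torsion line bundles $\eta_t$ on $X_t$ by $\eta_0=\eta$ and $\eta_t=F^*\eta_{t+1}$. Let $\mathfrak{Y}_J$ be the formal scheme parametrizing an element $\eta\in\Gamma$ and a sequence $(H_t)_{t\in\Z}$ such that
\begin{equation}\label{periodic}
H_t\in\MM_t^{(i_t)},\qquad H_t=V(H_{t+1})\ \text{ in }\MM_t,\qquad H_{t+f}=H_t\otimes\eta_t.
\end{equation}
For fixed $\eta$, the sequence is determined by any $f$ consecutive terms. So $\mathfrak{Y}_J$ is locally defined by $2df$ equations in a smooth formal scheme of relative dimension $2df$.

\begin{lemm}\label{flat}
The formal scheme $\mathfrak{Y}_J$ is finite and flat over $W$, of degree $2^{2g}a(J)$.
\end{lemm}
\begin{proof}
By the count of equations, it suffices to show that the special fibre is finite of this length. After shifting indices we may assume that $i_0=g-1$. By Lemma \ref{V}, the special fibre is the scheme of tuples $(P_0,\dots,P_{f-1})$ with
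\[P_t\in S_{i_t}(X_t)\cap\NN_{i_{t+1}}(X_t),\qquad\gr'(P_t)=\gr(P_{t+1})\quad\text{for } t\leq f-2.\]
The remaining condition $\gr'(P_{f-1})=\gr(P_0)\otimes\eta$ only determines $\eta$, because $C_{g-1}$ is a $\Gamma$-torsor. The special fibre is thus the last term $Y_f$ of the tower
\[Y_0=C_{g-1}(X_0),\qquad Y_{t+1}=Y_t\times_{C_{i_t}(X_t)}\bigl(S_{i_t}\cap\NN_{i_{t+1}}\bigr),\]
in which $Y_{t+1}$ maps to $C_{i_{t+1}}(X_{t+1})$ by $\gr'$.

Put $i=i_t$ and $j=i_{t+1}$, and let $c\in C_i$ be the image of a point of $Y_t$. Going back to the last letter $g-1$, we see that $c$ ends a chain of length less than $r$ on a Frobenius twist of $X$. So $c$ and its successors are very stable. By Proposition-Definition \ref{A}, the fibre of $S_i\cap\NN_j\to C_i$ over $c$ is finite of length $a_{ij}$. The source is cut out by $d-n_i$ equations in the smooth $d$-dimensional variety $\NN_j$, and the target is smooth of dimension $n_i$. The map is therefore flat along this fibre. Hence $Y_{t+1}\to Y_t$ is finite and flat of degree $a_{ij}$.
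\end{proof}

Let $(\eta,(H_t))$ be a point of $\mathfrak{Y}_J$ over the ring of integers $O$ of a finite extension of $W[1/p]$. Let $P_t$ be the reduction of $H_t$ modulo the maximal ideal, and put $\mathcal{D}=H_0[1/p]$. We have
\begin{equation}\label{Dt}
H_t[1/p]\cong(F^{f-t})^*(\mathcal{D}\otimes\eta)\qquad(0\leq t\leq f).
\end{equation}
In particular $\mathcal{D}\cong\Fr^*\mathcal{D}\otimes\Fr^*\eta$. The endomorphism $\Fr^*-1$ of $\Pic^0_X$ is an isogeny. So there is a line bundle $\chi$, of order a power of $2$, such that $\Fr^*\chi\cong\chi\otimes\Fr^*\eta$. Then $\mathcal{D}\otimes\chi$ has a Frobenius structure.

The connection $\mathcal{D}$ is absolutely irreducible, since $P_0$ is stable. So the $F$-isocrystal $\mathcal{D}\otimes\chi$ is irreducible and is not isomorphic to any of its nontrivial constant twists. The same holds for its companion, which is therefore geometrically irreducible. We obtain an element $\LL\in E_2(X)$.

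The next lemma is the nondegeneracy of fixed points, which is also deduced from purity in \cite[\S7.3]{AY}.

\begin{lemm}\label{reduced}
The generic fibre of $\mathfrak{Y}_J$ is reduced.
\end{lemm}
\begin{proof}
After scaling, a tangent vector at the above point comes from an $O[\epsilon]$-point of $\mathfrak{Y}_J$. It gives a first order deformation of $\mathcal{D}\otimes\chi$ to which the Frobenius structure extends. Its class in $H^1_{\dR}(\ad\,\mathcal{D})$ is thus fixed by Frobenius.

The cohomology of $\ad\,\mathcal{D}$ and that of $\ad\,\LL$ are concentrated in degree $1$, and the two $L$-functions agree. The sheaf $\ad\,\LL$ is pure of weight $0$ by the Langlands correspondence. By Deligne's purity theorem, the eigenvalues of Frobenius on $H^1$ have weight $1$. So the class vanishes, and the deformation of $H_0$ is trivial. By \eqref{periodic}, the deformations of all the $H_t$ are trivial.
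\end{proof}

\subsection{Proof of Theorem \ref{lift}}
\subsubsection{The number of local systems}
By Lemmas \ref{flat} and \ref{reduced}, $\mathfrak{Y}_J$ has exactly $2^{2g}a(J)$ points over $\Qb_p$. The group $\Gamma$ acts on them by twisting. We use that a connection has, up to homothety, at most one horizontal lattice with stable reduction.

First, $\mathcal{D}$ is not isomorphic to its twist by a nontrivial rank one connection $\gamma$. Indeed, taking determinants shows that such a $\gamma$ lies in $\Gamma$. By \eqref{Dt} and the uniqueness of lattices, each $P_t$ is isomorphic to its twist by the pullback of $\gamma$. For an index with $i_t=g-1$, this forces $\gamma$ to be trivial, since $\Gamma$ acts freely on $C_{g-1}$.

It follows that $\mathcal{D}$ determines $\eta$. By \eqref{Dt} it then determines all the $H_t$, and hence also $J$. In particular $\Gamma$ acts freely on $\mathfrak{Y}_J(\Qb_p)$, with $a(J)$ orbits.

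Let $E_1(X)$ be the group of rank one local systems fixed by Frobenius. It has order $|\Pic^0_X(\F_q)|$, and it acts on $E_2(X)$ without changing the numbers $s_x$. We define $E_J$ as the union of the $E_1(X)$-orbits of the local systems $\LL$ constructed from $\mathfrak{Y}_J$. The orbit of $\LL$ depends only on the $\Gamma$-orbit of the point. Abe's bijection commutes with rank one twists. So $E_1(X)$ acts freely on this orbit, by the above property of $\mathcal{D}$.

Suppose that two points, possibly for different words, give the same $E_1(X)$-orbit. Their connections $\mathcal{D}$ then differ by a rank one twist, which lies in $\Gamma$ because both determinants are trivial. So the words are equal and the points lie in the same $\Gamma$-orbit. This proves that the $E_J$ are disjoint and have the stated cardinalities.

\subsubsection{The slopes}
Let $u_t$ be the horizontal inclusion $H_t=F^*H'_{t+1}\subset F^*H_{t+1}$. If $i_{t+1}=0$, it is an isomorphism. Otherwise its determinant is $p$ times a unit. In that case its reduction $P_t\to F^*P_{t+1}$ has constant rank one and image $F^*L_{t+1}$, where $L_{t+1}\subset P_{t+1}$ is the subbundle of degree $i_{t+1}$.

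Up to a rank one twist, the composite of $f$ consecutive maps $u_t$ is the inverse of the Frobenius structure. Let $x$ be a closed point of degree $e$. Up to a common factor, $\alpha_x^{-1}$ and $\beta_x^{-1}$ are then the eigenvalues of an integral matrix $U_x$, which is a product of $ef$ fibres of the $u_t$. We have $\val(\det U_x)=e\,w(J)>0$. Hence $s_x(\LL)\leq w(J)/f$, with equality if the reduction of $U_x$ is not nilpotent.

Let $t<t'$ be two consecutive indices with nonzero letters. We have $t'-t\leq r$. The reductions of $u_t,\dots,u_{t'-1}$ compose to a horizontal surjection
\[P_t\longrightarrow(F^{t'-t})^*L_{t'}.\]
Its kernel is horizontal and $L_t$ is not. So its restriction to $L_t$ is nonzero, and has $p^{t'-t}i_{t'}-i_t\leq(g-1)p^r$ zeros counted with multiplicity. There are at most $f$ such pairs $(t,t')$ modulo $f$. We discard the closed points of $X$ that lie below the zeros. For any other $x$, in every power of the reduction of $U_x$, the image of each factor of rank one is not killed by the next one. So this reduction is not nilpotent. \qed

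\section{Proof of the main theorems}\label{proof}

\subsection{Proof of Theorem \ref{count}}
We may assume that $f$ is large. Choose $0<\varepsilon_0\leq1/4$ with $B^{\varepsilon_0}\leq p^{1/2}$, and put $r=\lfloor\varepsilon_0f\rfloor$. Let $\mathcal{G}_q$ be the set of $r$-general curves with $A(X)=A$. The number of curves of genus $g$ over $\F_q$ has order of magnitude $q^d$. By Proposition \ref{bad} and the remark preceding it, the complement of $\mathcal{G}_q$ has proportion $O(q^{-1/2})$.

The matrix $A$ is conjugate to $p^dQ$ by a diagonal matrix. By Proposition \ref{markov}, it is primitive with largest eigenvalue $p^d$. Deleting the row and the column of index $g-1$ strictly lowers the spectral radius. So there is $\vartheta<1$ such that
\[\sum_Ja(J)=\Tr(A^f)=q^d\bigl(1+O(\vartheta^f)\bigr),\qquad\sum_{J\text{ not $r$-admissible}}a(J)=O(f\vartheta^rq^d).\]
We have $|\Pic^0_X(\F_q)|=q^g(1+O(q^{-1/2}))$ and $g+d=4g-3$. By Theorem \ref{lift}, there is $\delta>0$ such that the union of the $E_J$ has $q^{4g-3}(1+O(q^{-\delta}))$ elements. We may take $\delta\leq1/2$. By \eqref{drinfeld}, the complement of this union in $E_2(X)$ has $O(q^{4g-3-\delta})$ elements.

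On $E_J$ we have $fs(\LL)=w(J)$. Since $\sum_Ja(J)z^{w(J)}=\Tr((AZ)^f)$, the theorem follows. \qed

\subsection{Proof of Theorem \ref{main} and Corollary \ref{hecke}}
Part iii holds on the union of the $E_J$, because $f(g-1)p^r\leq q^{1/2}$ for large $f$.

By Theorem \ref{count}, the characteristic function of the random variable $fs(\LL)$ at $y\in\mathbb{R}$ is $\Tr((QZ)^f)+O(q^{-\delta})$, where $z=e^{\sqrt{-1}\,y}$. We apply the perturbation theory of primitive matrices \cite[Chapter 4]{PP}. For small $y$, the matrix $QZ$ has a simple dominant eigenvalue
\[\exp\Bigl(\sqrt{-1}\,(1-\mu_0)y-\tfrac12\sigma^2y^2+O(y^3)\Bigr),\]
and its other eigenvalues stay in a disc of radius less than $1$. Moreover, $\sigma=0$ only if the letter $0$ has frequency $\mu_0$ on every closed path. By Lemma \ref{positive}, there is a closed path of length at most $2$ through $0$. On it the frequency is at least $1/2$, whereas $\mu_0=\rho_g\leq1/3$. So $\sigma>0$. Replacing $y$ by $y/\sqrt f$ and applying L\'evy's theorem gives part ii, and part i follows.

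By part iii and the Weil bound for $|X(\F_q)|$, we have $s_x(\LL)=s(\LL)$ for all but a proportion $o(1)$ of the pairs $(x,\LL)\in X(\F_q)\times E_2(X)$. When $\alpha_x\beta_x$ is a root of unity and $s_x(\LL)>0$, we have
\[\frac{\val\,t_x(\Pi)}{\val\,q}=\frac{1-s_x(\LL)}2.\]
The corollary follows from part i and Markov's inequality. \qed

\section{The case $g=2$}\label{genus2}
Let $g=2$ and $p\geq5$. There are two types, with $m_0=8$ and $m_1=1$, and the stationary measure is $(1/3,2/3)$. The entry $a_{10}$ is the number of dormant opers with a given theta characteristic. It equals $(p^3-p)/24$ by \cite{Mo2,LgP,Os}. The relations \eqref{eigen} then determine the other entries:
\[A=\begin{pmatrix}\dfrac{p^3+2p}{3}&\dfrac{16(p^3-p)}{3}\\[3mm]\dfrac{p^3-p}{24}&\dfrac{2p^3+p}{3}\end{pmatrix}.\]
As a check, $a_{00}$ agrees with the degree of the Verschiebung on the moduli space of bundles, computed in \cite{Os,LgP}. In higher genus this degree is determined in \cite{KW,Zh}.

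The eigenvalues of $A$ are $p^3$ and $p$, so those of $Q$ are $1$ and $p^{-2}$. For a Markov chain with two states this gives
\[\sigma^2=\mu_0\mu_1\,\frac{1+p^{-2}}{1-p^{-2}}=\frac29\cdot\frac{p^2+1}{p^2-1}.\]
Thus, on most curves of genus $2$ over $\F_{p^f}$, the two generic slopes of most local systems differ by $2/3$, up to a fluctuation of order $f^{-1/2}$. Most Hecke eigenvalues at rational points have valuation close to that of $q^{1/6}$.

\end{document}
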